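\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skewo}{skew}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large A short proof of the atomistic von-Kármán limit}\\[0.5cm]
Claude. Autonomous unpublished manuscript\\[0.8cm]
\end{center}

\begin{abstract}
Braun and Schmidt obtained von-Kármán plate theory, and a variant for finitely many atomic layers, as $\Gamma$-limits of three-dimensional lattice energies. We give a short proof of their theorem which treats both regimes at once, on Lipschitz domains and with body forces. The non-affine part of the limiting strain is read off from one identity between neighboring cells, and deformations are never modified or extended at the boundary. We quote only the geometric rigidity estimate on a box and the inequalities of Poincaré, Sobolev and Korn.
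\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Braun and Schmidt \cite{BS}, which identifies the $\Gamma$-limit of atomistic energies in the von-Kármán scaling when the lattice spacing $\eps$ and the plate thickness $h$ vanish together.

In continuum elasticity, the von-Kármán functional was derived by Friesecke, James and Müller \cite{FJM06} from their geometric rigidity estimate \cite{FJM02}. Atomistic films were studied in the membrane regime in \cite{FJ} and in the bending regime in \cite{Sch06}. The theorem of \cite{BS} gives the classical von-Kármán functional if $\eps\ll h$, and a functional with discrete and surface corrections if the number of layers is fixed. Related methods have since been applied to rods \cite{SZ} and to plate dynamics \cite{BuS}. We are not aware of another proof of the theorem itself.

The proof in \cite{BS} first modifies and extends a deformation near the lateral boundary by an iterative scheme from \cite{Sch09}. It then imports from \cite{FJM06} the rigidity theorem for thin domains, the compactness result and the form of the continuum strain. The discrete strain is found with a second interpolation and several limits of difference operators, and each regime has its own recovery sequence. Three observations allow us to shorten this.

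The first concerns the strain. The deformation of a cell is a multilinear polynomial in the corner coordinates $z_1,z_2,z_3$, and each non-affine monomial contains an in-plane variable. Since neighboring cells share a face, its coefficient is, up to averaging, an in-plane difference of a coefficient of lower degree. This one identity, \eqref{eq:face} below, yields all discrete corrections. The two regimes differ only in the value of $\theta=\lim\eps/h$.

The second concerns the boundary. Estimates up to the boundary are needed only for the force, and they amount to an $L^2$ bound of order $h$ on the displacement. As $W^{1,1}$ embeds into $L^2$ in the plane, an $L^1$ bound on the gradient suffices. In a boundary strip of area $O(h)$ this bound follows from the mere boundedness of $\SO(3)$. So rigidity is needed only in the interior, where it takes a few lines.

The third is that one ansatz, quadratic in the thickness variable, is optimal for every number of layers. When it is expanded about the center of a cell, the pure second derivatives only translate the cell, and the mixed ones are exactly the discrete corrections.

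Much of the framework is borrowed. The interpolation comes from \cite{Sch06}, where, as described in \cite{BS}, the strain is also identified by comparing adjacent cells. The splitting into affine and non-affine parts is from \cite{BS}, where one of the non-affine terms is already handled as a difference quotient of the scaled gradient. The non-affine monomials are the hourglass modes of finite element theory \cite{FB}. The mollified gradient, the use of Korn's inequality, the truncation in the lower bound and the form of the ansatz follow \cite{FJM02,FJM06}. Shrinking a Lipschitz domain along a transversal vector field is standard, see e.g.\ \cite{HMT}.

Section~\ref{sec:model} recalls the model and states the theorem, with one misprinted coefficient corrected (Remark~\ref{rem:compare}). Section~\ref{sec:prep} contains two elementary lemmas, and Section~\ref{sec:proofs} the proof.

\section{Models and Results}\label{sec:model}

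\subsection{Atomic Model}

The model is that of \cite{BS}. Let $S\subset\R^2$ be a bounded, connected, nonempty open set with Lipschitz boundary. Let $\nu_n\ge2$ be integers, and let $\eps_n>0$ and $h_n=(\nu_n-1)\eps_n$ tend to zero. The atoms are the points of $\Lambda_n=(\overline S\times[0,h_n])\cap\eps_n\Z^3$. A \emph{cell} is a cube of the lattice $\eps_n\Z^3$ which lies in $\R^2\times[0,h_n]$ and has a corner in $\Lambda_n$. The set of cell centers is $\Lambda_n'$. The cell centered at $\xi=(\xi',\xi_3)$ has the corners $\xi+\eps_nz^i$, where
\[
Z=(z^1,\dots,z^8)=\frac12\begin{pmatrix*}[r]
-1&1&1&-1&-1&1&1&-1\\-1&-1&1&1&-1&-1&\phantom{-}1&1\\-1&-1&-1&-1&1&1&1&1
\end{pmatrix*}.
\]
We split $F\in\R^{3\times8}$ into its bottom and top parts $F^{(1)},F^{(2)}\in\R^{3\times4}$. The discrete gradient $\bar\nabla w(\xi)\in\R^{3\times8}$ of a deformation $w\colon\Lambda_n\to\R^3$ has the columns
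\[
\frac1{\eps_n}\Big(w(\xi+\eps_nz^i)-\frac18\sum_{j=1}^8w(\xi+\eps_nz^j)\Big),\qquad i=1,\dots,8,
\]
where arbitrary values are assigned to corners outside $\Lambda_n$. The interaction energy is
\[
E_{\rm atom}(w)=\sum_{\xi\in\Lambda_n'}W(\xi,\bar\nabla w(\xi)).
\]
Here $W(\xi,\cdot)$ depends only on the columns that belong to atoms. If all eight corners are atoms, then
\[
W(\xi,F)=W_{\rm cell}(F)+1_{\{\xi_3<\eps_n\}}W_{\rm surf}(F^{(1)})+1_{\{\xi_3>h_n-\eps_n\}}W_{\rm surf}(F^{(2)}).
\]

The functions $W(\xi,\cdot)$, $W_{\rm cell}$ and $W_{\rm surf}$ take values in $[0,\infty)$ and are unchanged when the same rotation and translation is applied to all columns. They vanish at $Z$, respectively $Z^{(1)}$, and are $C^2$ nearby. For incomplete cells this is understood uniformly in $\xi$ and $n$, so that $W(\xi,Z+F)\le C|F|^2$ for $|F|\le1/C$. (The uniformity serves only to discard these cells in the upper bound, where \cite{BS} uses it tacitly.) Finally, there is $c_0>0$ such that
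\begin{equation}\tag{G}\label{eq:growth}
W_{\rm cell}(F)\ge c_0\dist^2(F,\SO(3)Z)\quad\text{whenever the columns of $F$ sum to zero.}
\end{equation}

Put $d(x')=\dist(x',\R^2\setminus S)$. A closed square of the lattice $\eps_n\Z^2$ is \emph{inner} if it contains a point with $d>\sqrt2\eps_n$. Such a square lies in $S$, and the cells above it are called inner as well. Let $\omega_n$ be the interior of the union of the inner squares and $L_n$ the set of their corners.

The body force $f_n\colon\eps_n\Z^2\to\R^3$ vanishes outside $L_n$ and satisfies
\begin{equation}\label{eq:f}
\sum_af_n(a)=0,\qquad\sum_af_n(a)\otimes a=0,\qquad h_n^{-3}\bar f_n\to f\ \text{ in }L^2(S;\R^3),
\end{equation}
where $\bar f_n=f_n(a)$ on $a+(-\frac{\eps_n}2,\frac{\eps_n}2)^2$. The total energy is
\[
E_n(w)=\frac{\eps_n^3}{h_n}\big(E_{\rm atom}(w)+E_{\rm body}(w)\big),\qquad
E_{\rm body}(w)=\sum_{\xi\in\Lambda_n}f_n(\xi')\cdot w(\xi).
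\]

\subsection{Rescaling and Convergence of Displacements}

Let $\Omega=S\times(0,1)$ and $\nabla_n=(\partial_1,\partial_2,h_n^{-1}\partial_3)$, and write $\nabla'=(\partial_1,\partial_2)$. On the inner cells, a deformation $w_n$ has a piecewise affine interpolation $\tilde w_n$, recalled in Section~\ref{sec:interpol}. A \emph{normalization} is a choice of $R_n^*\in\SO(3)$ and $c_n\in\R^3$. Given one, we set, for $x'\in\overline{\omega_n}$ and $x_3\in[0,1]$,
\begin{gather*}
\tilde y_n(x)={R_n^*}^T\tilde w_n(x',h_nx_3)-c_n,\\
u_n(x')=\frac1{h_n^2}\int_0^1\big(\tilde y_n'-x'\big)\,dx_3,\qquad
v_n(x')=\frac1{h_n}\int_0^1(\tilde y_n)_3\,dx_3.
\end{gather*}
We write $(u_n,v_n,R_n^*)\to(u,v,R^*)$ if
\[
u_n\wto u\text{ in }W^{1,2}_{\rm loc}(S;\R^2),\qquad v_n\to v\text{ in }W^{1,2}_{\rm loc}(S),\qquad R_n^*\to R^*.
\]
Every compact subset of $S$ lies in $\omega_n$ for large $n$, and the boundary modification of \cite{BS} does not change inner cells. So this is the notion of convergence used there.

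\subsection{The $\Gamma$-convergence result}

Let $Q_{\rm cell}(F)=D^2W_{\rm cell}(Z)[F,F]$ and $Q_{\rm surf}(F)=D^2W_{\rm surf}(Z^{(1)})[F,F]$, and put
\[
Q^{\rm rel}_{\rm cell}(F)=\min_{b\in\R^3}Q_{\rm cell}\big(F+(b\otimes e_3)Z\big).
\]
As $Q_{\rm cell}\ge0$, this is a linear least squares problem. Hence there is a minimizer $b(F)$ depending linearly on $F$, and $Q^{\rm rel}_{\rm cell}$ is a quadratic form.

We write $\hat K$ for the extension of a $2\times2$ matrix $K$ by zeros to a $3\times3$ matrix, and $K''$ for the upper left $2\times2$ block of a $3\times3$ matrix $K$. For $u\in W^{1,2}(S;\R^2)$ and $v\in W^{2,2}(S)$ let
\[
G_1=\sym\nabla'u+\tfrac12\nabla'v\otimes\nabla'v,\qquad G_2=-(\nabla')^2v,\qquad G_3=\hat G_2Z_-+\partial_{12}v\,M,
\]
where $Z_-=(-Z^{(1)},Z^{(2)})$ and $M=\frac12e_3\otimes(1,-1,1,-1,1,-1,1,-1)$. For $\theta\in[0,1]$ define
\begin{equation}\label{eq:limit}
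\begin{split}
E^\theta_{\rm el}(u,v)=\int_S&\tfrac12Q^{\rm rel}_{\rm cell}\big(\hat G_1Z+\tfrac\theta2G_3\big)+\tfrac{1-\theta^2}{24}Q^{\rm rel}_{\rm cell}\big(\hat G_2Z\big)\\
&+\theta\,Q_{\rm surf}\big(\hat G_1Z^{(1)}+\tfrac\theta2\partial_{12}v\,M^{(1)}\big)+\tfrac\theta4Q_{\rm surf}\big(\hat G_2Z^{(1)}\big)\,dx'
\end{split}
\end{equation}
and
\[
E^\theta(u,v,R^*)=E^\theta_{\rm el}(u,v)+(1+\theta)\int_Sv\,f\cdot R^*e_3\,dx'.
\]

\begin{theorem}[Braun and Schmidt]\label{thm:main}
Suppose that either
\[
\text{{\rm a)} $\nu_n\to\infty$ and $\theta=0$,}\qquad\text{or}\qquad\text{{\rm b)} $\nu_n\equiv\nu$ and $\theta=\tfrac1{\nu-1}$.}
\]
Then $h_n^{-4}E_n$ $\Gamma$-converges to $E^\theta$ in the following sense.

If $E_n(w_n)\le Ch_n^4$, there are a subsequence, a normalization and $u\in W^{1,2}(S;\R^2)$, $v\in W^{2,2}(S)$, $R^*\in\SO(3)$ such that $(u_n,v_n,R_n^*)\to(u,v,R^*)$ and
\[
\liminf_{n\to\infty}h_n^{-4}E_n(w_n)\ge E^\theta(u,v,R^*).
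\]
Conversely, for all $u\in W^{1,2}(S;\R^2)$, $v\in W^{2,2}(S)$ and $R^*\in\SO(3)$ there are deformations $w_n$ such that, with $R_n^*=R^*$ and $c_n=0$, we have $(u_n,v_n,R_n^*)\to(u,v,R^*)$ and
\[
\lim_{n\to\infty}h_n^{-4}E_n(w_n)=E^\theta(u,v,R^*).
\]
\end{theorem}

\begin{remark}\label{rem:compare}
\begin{enumerate}
\item This is Theorem~2.2 in the 2019 arXiv version of \cite{BS}. The functionals $E_{\rm vK}$ and $E^{(\nu)}_{\rm vK}$ there are $E^0$ and $E^{1/(\nu-1)}$. Note that $1-\theta^2=\frac{\nu(\nu-2)}{(\nu-1)^2}$ and $1+\theta=\frac\nu{\nu-1}$ in case b). We do not discuss the variants in \cite{BS} with weaker growth assumptions.
\item That version prints the coefficient of $\partial_{12}v\,M^{(1)}$ in the surface term as $\frac1{4(\nu-1)}$. This is a slip: the term is a face of $\frac1{2(\nu-1)}G_3$, so the coefficient is $\frac1{2(\nu-1)}$, see \eqref{eq:faces}. The latter value also appears in \cite{BuS}.
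\end{enumerate}
\end{remark}

\section{Preparations}\label{sec:prep}

From now on we write $\eps,h$ for $\eps_n,h_n$ and put $\theta_n=\eps/h$, so that $\theta\le\theta_n\le1$ and $\theta_n\to\theta$. We always take $n$ large. Constants $C$ do not depend on $n$.

\subsection{Inner Domains}

Fix an open disc $D\Subset S$.

\begin{lemma}\label{lem:domain}
There is $X\in C_c^\infty(\R^2;\R^2)$, vanishing on $D$, such that for all small $t\ge0$ the map $\Phi_t=\id+tX$ is a $2$-Lipschitz diffeomorphism of $\R^2$ with
\begin{equation}\label{eq:push}
d(\Phi_t(x'))\ge\max\{d(x'),t\}\qquad\text{for }x'\in S.
\end{equation}
The sets $S^t=\Phi_t(S)$ satisfy $|S\setminus S^t|\le Ct$ and contain any given compact subset of $S$ for small $t$. Moreover, with $C$ independent of $t$, all $g\in W^{1,2}(S^t)$ satisfy
\begin{align}
\|g\|_{L^2(S^t)}&\le C\|\nabla'g\|_{L^1(S^t)}+C\Big|\int_Dg\,\Big|,\label{eq:poincare}\\
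\|g\|_{L^4(S^t)}&\le C\|g\|_{W^{1,2}(S^t)},\label{eq:sobolev}
\end{align}
and all $g\in W^{1,2}(S^t;\R^2)$ satisfy
\begin{equation}\label{eq:korn}
\|\nabla'g\|_{L^2(S^t)}\le C\|\sym\nabla'g\|_{L^2(S^t)}+C\Big|\int_D\skewo\nabla'g\,\Big|.
\end{equation}
\end{lemma}

\begin{proof}
Each $p\in\partial S$ is the center of a disc $D_{3r}(p)$, disjoint from $D$, in which $S$ is the region above an $\ell$-Lipschitz graph. Let $\zeta$ be the upward vector of length $1+\ell$. For small $s\ge0$ and all $x'\in S\cap D_{2r}(p)$, the closed disc of radius $s$ about $x'+s\zeta$ lies in $S$. Applying this to all points of $D_{d(x')}(x')$ gives
\[
d(x'+s\zeta)\ge d(x')+s\qquad\text{for }x'\in S\cap D_r(p).
\]
Cover $\partial S$ by finitely many discs $D_{r_j/2}(p_j)$, take smooth $\chi_j\ge0$ supported in them with $\sum\chi_j=1$ near $\partial S$, and set $X=\sum\chi_j\zeta_j$. Adding the vectors $t\chi_j(x')\zeta_j$ to $x'$ one at a time, we find $d(\Phi_t(x'))\ge d(x')+t\sum\chi_j(x')$. This gives \eqref{eq:push} for small $t$. The other properties of $\Phi_t$ and $S^t$ follow from $\|\Phi_t-\id\|_{C^1}\le Ct$.

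For $t=0$, \eqref{eq:poincare}--\eqref{eq:korn} are the Sobolev--Poincaré, Sobolev and Korn inequalities on a planar Lipschitz domain. For $t>0$ apply them to $g\circ\Phi_t$. In \eqref{eq:korn} this produces an extra term $Ct\|\nabla'g\|_{L^2(S^t)}$, which is absorbed on the left.
\end{proof}

\subsection{Interpolation}\label{sec:interpol}

Regard $F\in\R^{3\times8}$ as the function on $\{\pm\frac12\}^3$ whose value at $z^i$ is the $i$-th column. It has a unique multilinear expansion
\[
F(z)=\sum_{J\subset\{1,2,3\}}[F]_J\prod_{j\in J}z_j,\qquad[F]_J\in\R^3.
\]
We abbreviate $[F]_j=[F]_{\{j\}}$ and so on, and call $F^{\rm aff}=([F]_1,[F]_2,[F]_3)\in\R^{3\times3}$ the affine part of $F$. For $K\in\R^{3\times3}$, the matrix $KZ$ is the function $z\mapsto Kz$. Discrete gradients have $[F]_\emptyset=0$.

The interpolation $\tilde w$ of \cite{Sch06,BS} is defined as follows. At the center of a cell or of a face, it is the mean of $w$ over the corners of that cell or face. It is affine on each of the $24$ simplices spanned by the cell center, a face center and an edge of that face.

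\begin{lemma}\label{lem:interpol}
On a cell with discrete gradient $F$, the mean of $\nabla\tilde w$ is $F^{\rm aff}$, and
\begin{equation}\label{eq:interpol}
|\nabla\tilde w-K|\le C|F-KZ|\qquad\text{a.e., for every }K\in\R^{3\times3}.
\end{equation}
\end{lemma}

\begin{proof}
The mean of $\tilde w$ over a face is the mean over its four corners. So the mean of $\partial_j\tilde w$ over the cell is the difference of the means of $F$ over $\{z_j=\frac12\}$ and $\{z_j=-\frac12\}$, which is $[F]_j$. On each simplex, $\nabla\tilde w$ is a fixed linear function of $F$ which takes the value $K$ at $KZ$. This gives \eqref{eq:interpol}.
\end{proof}

\section{Proofs}\label{sec:proofs}

For $U\subset\R^2$ we write $\|\cdot\|_U$ for the $L^2$ norm on $U\times(0,1)$, regarding functions of $x'$ as constant in $x_3$. Convergence in $L^2_{\rm loc}$ refers to the sets $U\times(0,1)$ with $U\Subset S$.

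Given $w_n$ and a normalization, let $F_n$ be the function on $\omega_n\times(0,1)$ which equals ${R_n^*}^T\bar\nabla w_n(\xi)$ on the rescaled cell of $\xi$. On each such cell choose $R_n\in\SO(3)$ minimizing $|F_n-R_nZ|$, and define the discrete strain $\bar G_n$ by
\[
F_n=R_n(Z+h^2\bar G_n).
\]
On the rest of $\Omega$ put $R_n=\Id$ and $\bar G_n=0$. The number $\lambda_n=\|\bar G_n\|_S$ does not depend on the normalization. By \eqref{eq:interpol} and \eqref{eq:growth},
\begin{equation}\label{eq:basic}
|\nabla_n\tilde y_n-R_n|\le Ch^2|\bar G_n|\ \text{ on }\omega_n\times(0,1),\qquad\frac{\eps^3}{h^5}E_{\rm atom}(w_n)\ge c_0\lambda_n^2.
\end{equation}
We will also use that
\begin{equation}\label{eq:rot}
\sym(R-\Id)=-\tfrac12(R-\Id)^T(R-\Id)\qquad\text{for }R\in\SO(3).
\end{equation}

\subsection{Compactness}

We need the following result of \cite[Theorem~3.1]{FJM02}, and only for $U=(0,3)^2\times(0,1)$.

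\begin{theorem}\label{thm:rigidity}
Let $U\subset\R^3$ be a bounded Lipschitz domain. For every $w\in W^{1,2}(U;\R^3)$ there is $R\in\SO(3)$ with $\|\nabla w-R\|_{L^2(U)}\le C(U)\|\dist(\nabla w,\SO(3))\|_{L^2(U)}$. The constant is invariant under translations and dilations of $U$.
\end{theorem}

First we express the force term through $g_n=(hu_n,v_n)\colon\overline{\omega_n}\to\R^3$. Note that $S^{6\eps}\subset\omega_n$ by \eqref{eq:push}.

\begin{lemma}\label{lem:force}
There are $\varphi_n\to(1+\theta)f$ in $L^2(S;\R^3)$ such that, for all deformations and normalizations,
\[
\Big|\frac{\eps^3}{h^5}E_{\rm body}(w_n)-\int_S\varphi_n\cdot R_n^*(g_n\circ\Phi_{6\eps})\,dx'\Big|\le C\|F_n-Z\|_{\omega_n}.
\]
\end{lemma}

\begin{proof}
For $a\in L_n$ let $V_a=S\cap(a+(-\frac\eps2,\frac\eps2)^2)$. Set $\varphi_n=(1+\theta_n)\frac{\eps^2}{|V_a|}h^{-3}f_n(a)$ on $V_a$, and $\varphi_n=0$ outside these sets. The factor $\eps^2/|V_a|$ lies in $[1,4]$ and equals $1$ if $d(a)\ge\eps$. Hence $\varphi_n\to(1+\theta)f$.

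Let $\psi=h^{-1}\big(\tilde y_n-(x',h(x_3-\frac12))\big)$, so that $g_n=\int_0^1\psi\,dx_3$. Let $m(a)$ be the mean of $\psi$ over the $\nu_n$ atoms above $a$. By \eqref{eq:f} the force does no work on affine maps. Since $\nu_n\theta_n=1+\theta_n$, we get
\begin{equation}\label{eq:force-sum}
\frac{\eps^3}{h^5}E_{\rm body}(w_n)=\sum_{a\in L_n}\int_{V_a}\varphi_n\cdot R_n^*m(a)\,dx'.
\end{equation}
For an inner square $q$ let $\gamma_q$ be the value of $\int_0^1|F_n-Z|\,dx_3$ on $q$. By \eqref{eq:interpol}, the oscillation of $\psi$ on one cell is at most $C\theta_n|F_n-Z|$. So its oscillation on $q\times[0,1]$ is at most $C\gamma_q$.

Let $x'\in V_a$, and pick $p$ with $d(p)>\sqrt2\eps$ in an inner square with corner $a$. Consider the polygonal path through $a$, $p$, $\Phi_{6\eps}(p)$, $\Phi_{6\eps}(x')$. Its first segment lies in that square. On the second, $d\ge d(p)$ by \eqref{eq:push}. The third has length at most $2|p-x'|\le3\sqrt2\eps$, so on it $d\ge(6-3\sqrt2)\eps>\sqrt2\eps$. Thus the path has length at most $C\eps$ and is covered by inner squares, which gives
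\[
|m(a)-g_n(\Phi_{6\eps}(x'))|\le C\sum_{q\text{ inner},\ \dist(a,q)\le C\eps}\gamma_q.
\]
The sum has boundedly many terms, and each $q$ occurs for boundedly many $a$. As $\sum_q\eps^2\gamma_q^2\le\|F_n-Z\|_{\omega_n}^2$, the claim follows from \eqref{eq:force-sum} and the Cauchy--Schwarz inequality.
\end{proof}

To a function $v$ we associate the skew matrix field
\begin{equation}\label{eq:A}
A=e_3\otimes(\nabla'v,0)-(\nabla'v,0)\otimes e_3,\qquad\text{for which}\quad
A^TA=\begin{pmatrix}\nabla'v\otimes\nabla'v&0\\0&|\nabla'v|^2\end{pmatrix}.
\end{equation}

\begin{proposition}\label{prop:compact}
Let $E_n(w_n)\le Ch^4$. Then $\lambda_n\le C$. For a suitable normalization and subsequence, $(u_n,v_n,R_n^*)\to(u,v,R^*)$ with $u\in W^{1,2}(S;\R^2)$ and $v\in W^{2,2}(S)$, and
\begin{gather}
h^{-1}(R_n-\Id)\to A,\qquad h^{-1}(F_n-Z)\to AZ\qquad\text{in }L^2_{\rm loc},\label{eq:convA}\\
\Sigma_n:=h^{-2}\sym(\nabla_n\tilde y_n-\Id)''\wto\sym\nabla'u+(x_3-\tfrac12)G_2\qquad\text{in }L^2_{\rm loc},\label{eq:convS}\\
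\frac{\eps^3}{h^5}E_{\rm body}(w_n)\to(1+\theta)\int_Sv\,f\cdot R^*e_3\,dx'.\label{eq:convf}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1: Interior rigidity.} Start with any normalization. On $T=S^{6h}$ define
\[
B_n=\eta_h*\int_0^1\nabla_n\tilde y_n\,dx_3,
\]
where $\eta_h$ is a standard mollifier of radius $h$ in $\R^2$. Tile the plane by squares $\sigma$ of side $h$, and let $\sigma^*$ be the concentric square of side $3h$. If $\sigma$ meets $T$, then $\sigma^*\subset\omega_n$ by \eqref{eq:push}. Theorem~\ref{thm:rigidity} on $\sigma^*\times(0,h)$ provides a rotation $R_\sigma$, and Young's inequality and \eqref{eq:basic} give
\[
\|B_n-R_\sigma\|_\sigma+h\|\nabla'B_n\|_\sigma\le C\|\nabla_n\tilde y_n-R_\sigma\|_{\sigma^*}\le Ch^2\|\bar G_n\|_{\sigma^*}.
\]
Summing the squares of these estimates and using \eqref{eq:basic} again, we obtain
\begin{equation}\label{eq:B}
\|\nabla_n\tilde y_n-B_n\|_T+\|R_n-B_n\|_T+h\|\nabla'B_n\|_T\le Ch^2\lambda_n.
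\end{equation}
Let $K_n$ be the mean of $\nabla_n\tilde y_n$ over $D\times(0,1)$. By \eqref{eq:poincare} and \eqref{eq:B}, $\|B_n-K_n\|_T\le Ch\lambda_n$, and hence $\dist(K_n,\SO(3))\le Ch\lambda_n$.

Now choose $R_n^*$ such that $\Id$ is a rotation nearest to $K_n$. Then $K_n$ is symmetric and $|K_n-\Id|\le Ch\lambda_n$. With a suitable $c_n$ we therefore have
\begin{gather}
\int_Du_n=0,\qquad\int_Dv_n=0,\qquad\int_D\skewo\nabla'u_n=0,\label{eq:normal}\\
\|B_n-\Id\|_{W^{1,2}(T)}+\|R_n-\Id\|_T\le Ch\lambda_n.\label{eq:BI}
\end{gather}

\emph{Step 2: The energy bound.} We have $|F_n-Z|\le C|R_n-\Id|+h^2|\bar G_n|$. On $T$ use \eqref{eq:BI}. On $\omega_n\setminus T$, which has area at most $Ch$, use $|R_n-\Id|\le C$. This gives
\begin{equation}\label{eq:global}
\|F_n-Z\|_{L^1(\omega_n\times(0,1))}\le Ch(1+\lambda_n),\qquad\|F_n-Z\|_{\omega_n}\le Ch^{1/2}(1+\lambda_n).
\end{equation}
By \eqref{eq:interpol}, $|\nabla'g_n|\le Ch^{-1}\int_0^1|F_n-Z|\,dx_3$. So \eqref{eq:poincare} on $S^{6\eps}$ and \eqref{eq:normal} yield
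\begin{equation}\label{eq:g}
\|g_n\circ\Phi_{6\eps}\|_S\le C(1+\lambda_n).
\end{equation}
Lemma~\ref{lem:force}, \eqref{eq:basic} and the bound on $E_n(w_n)$ now show $c_0\lambda_n^2\le C(1+\lambda_n)$. Hence $\lambda_n\le C$.

\emph{Step 3: Convergence.} Applying \eqref{eq:rot} to a rotation nearest to a matrix $B$ shows that $|\sym(B-\Id)|\le\dist(B,\SO(3))+2|B-\Id|^2$. We use this for $B_n$, which satisfies $\|B_n-\Id\|_{L^4(T)}\le Ch$ by \eqref{eq:sobolev} and \eqref{eq:BI}. With \eqref{eq:B} we get
\begin{equation}\label{eq:sym}
\|\sym(\nabla_n\tilde y_n-\Id)\|_T\le Ch^2.
\end{equation}
So $\Sigma_n$ and $\sym\nabla'u_n=\int_0^1\Sigma_n\,dx_3$ are bounded in $\|\cdot\|_T$, as is $\nabla'v_n$ by \eqref{eq:B} and \eqref{eq:BI}. By \eqref{eq:poincare}, \eqref{eq:korn} and \eqref{eq:normal}, $u_n$ and $v_n$ are bounded in $W^{1,2}(T)$, and so is $h^{-1}(B_n-\Id)$. Along a subsequence, $R_n^*\to R^*$ and these three sequences converge weakly in $W^{1,2}_{\rm loc}(S)$. Their limits $u$, $v$, $\tilde A$ lie in $W^{1,2}(S)$, because the bounds are uniform.

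By Rellich's theorem and \eqref{eq:B}, both $A_n=h^{-1}(\nabla_n\tilde y_n-\Id)$ and $h^{-1}(R_n-\Id)$ converge to $\tilde A$ strongly in $L^2_{\rm loc}$. For $i=1,2$ we have $\int_0^1A_ne_i\,dx_3=(h\partial_iu_n,\partial_iv_n)$. Hence $\tilde Ae_i=\partial_iv\,e_3$, $v\in W^{2,2}(S)$, and $v_n\to v$ strongly in $W^{1,2}_{\rm loc}(S)$. By \eqref{eq:sym}, $\tilde A$ is skew, so $\tilde A=A$. This proves \eqref{eq:convA}.

Next, $\partial_3\Sigma_n=\sym\nabla'(A_ne_3)'\to G_2$ in distributions, and $\int_0^1\Sigma_n\,dx_3\wto\sym\nabla'u$. This identifies every weak limit of $\Sigma_n$ and proves \eqref{eq:convS}. Finally, $g_n\circ\Phi_{6\eps}\to ve_3$ in $L^2_{\rm loc}$, and thus weakly in $L^2(S)$ by \eqref{eq:g}. Lemma~\ref{lem:force} and \eqref{eq:global} give \eqref{eq:convf}.
\end{proof}

\subsection{Lower bounds}

We first write $E^\theta_{\rm el}$ as an integral over $\Omega$. Let
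\[
W^\theta(x_3,F)=W_{\rm cell}(F)+1_{\{x_3<\theta\}}W_{\rm surf}(F^{(1)})+1_{\{x_3>1-\theta\}}W_{\rm surf}(F^{(2)}),
\]
and define $Q^\theta$ in the same way from $Q_{\rm cell}$ and $Q_{\rm surf}$. The energy of an inner cell is given by $W^{\theta_n}\ge W^\theta$. As $Z^{(2)}$ is a translate of $Z^{(1)}$,
\begin{equation}\label{eq:taylor}
W^\theta(x_3,Z+F)=\tfrac12Q^\theta(x_3,F)+o(|F|^2)\qquad\text{uniformly in }x_3.
\end{equation}
By frame indifference, the nonnegative form $Q^\theta(x_3,\cdot)$ vanishes at $KZ$ for skew $K$. It is therefore unchanged when such a $KZ$ is added to its argument. Its surface terms are also unchanged by adding $(b\otimes e_3)Z$, which translates each horizontal face.

In case a) let $P$ be the identity. In case b) let $P$ average in $x_3$ over each interval $((k-1)\theta,k\theta)$. Put
\[
\tau=P(x_3-\tfrac12),\qquad G=(\hat G_1+\tau\hat G_2)Z+\tfrac\theta2G_3.
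\]
Then $\int_0^1\tau\,dx_3=0$ and $\int_0^1\tau^2\,dx_3=\frac{1-\theta^2}{12}$. In the bottom and top layer $\tau=\mp\frac{1-\theta}2$, so that $G^{(1)}$ for $x_3<\theta$ and $G^{(2)}$ for $x_3>1-\theta$ are equal to
\begin{equation}\label{eq:faces}
\hat G_1Z^{(1)}+\tfrac\theta2\partial_{12}v\,M^{(1)}\mp\tfrac12\hat G_2Z^{(1)},
\end{equation}
respectively. Expanding the quadratic forms and integrating in $x_3$, we obtain
\begin{equation}\label{eq:Emin}
E^\theta_{\rm el}(u,v)=\frac12\int_\Omega\min_{b\in\R^3}Q^\theta\big(x_3,G+(b\otimes e_3)Z\big)\,dx,
\end{equation}
and the minimum is attained at $b(G)$. Moreover, $Z_-(z)=2z_3z$ and $M(z)=2z_1z_2e_3$, so the multilinear expansion of $G_3$ is
\begin{equation}\label{eq:G3}
\tfrac12G_3(z)=\sum_{1\le i<j\le3}z_iz_j\,\partial_iAe_j.
\end{equation}

\begin{proposition}\label{prop:strain}
In the situation of Proposition~\ref{prop:compact}, suppose that $\bar G_n\wto\bar G$ in $L^2(\Omega)$. Then at almost every point $\bar G=G+(K+b\otimes e_3)Z$ for some skew $K$ and some $b\in\R^3$.
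\end{proposition}

\begin{proof}
Since $R_n\to\Id$ boundedly in measure,
\begin{equation}\label{eq:weak}
h^{-2}(F_n-R_nZ)=R_n\bar G_n\wto\bar G\qquad\text{in }L^2_{\rm loc}.
\end{equation}
In particular $[\bar G]_\emptyset=0$, and $h^{-2}[F_n]_J\wto[\bar G]_J$ if $|J|\ge2$.

Let $i\in\{1,2\}$ and $x^+=x+\eps e_i$. The cells containing $x$ and $x^+$ share a face. Hence $F_n(x)$ restricted to $\{z_i=\frac12\}$ and $F_n(x^+)$ restricted to $\{z_i=-\frac12\}$ differ by a constant. Comparing coefficients, we find for nonempty $J\not\ni i$ that
\begin{equation}\label{eq:face}
\frac{[F_n(x^+)]_{J\cup\{i\}}+[F_n(x)]_{J\cup\{i\}}}{2h^2}=\theta_n\,\frac{[F_n(x^+)]_J-[F_n(x)]_J}{\eps h}.
\end{equation}
The right-hand side is $\theta_n$ times a difference quotient of $h^{-1}[F_n-Z]_J$. By \eqref{eq:convA}, the limit in distributions is $[\bar G]_{J\cup\{i\}}=\theta\,\partial_i[AZ]_J$. That is,
\[
[\bar G]_{ij}=\theta\,\partial_iAe_j\quad(i<j),\qquad[\bar G]_{123}=0.
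\]
By \eqref{eq:G3}, this says that $\bar G=\bar G^{\rm aff}Z+\frac\theta2G_3$.

Let $P_n$ denote averaging over the rescaled cells. Lemma~\ref{lem:interpol} and \eqref{eq:rot} give
\[
h^{-2}\sym\big(F_n^{\rm aff}-R_n\big)''=P_n\Sigma_n+\tfrac12h^{-2}\big((R_n-\Id)^T(R_n-\Id)\big)''.
\]
The operators $P_n$ and $P$ are self-adjoint, and $P_n\phi\to P\phi$ uniformly for $\phi\in C_c^\infty(\Omega)$. So by \eqref{eq:convS}, $P_n\Sigma_n\to\sym\nabla'u+\tau G_2$ in distributions. The last term tends to $\frac12\nabla'v\otimes\nabla'v$ in $L^1_{\rm loc}$ by \eqref{eq:convA} and \eqref{eq:A}. With \eqref{eq:weak} we conclude that $\sym(\bar G^{\rm aff})''=G_1+\tau G_2$. This proves the claim, since every $3\times3$ matrix with a skew upper left block has the form $K+b\otimes e_3$ with $K$ skew.
\end{proof}

\begin{proof}[Proof of the $\liminf$ inequality in Theorem~\ref{thm:main}]
Take the subsequence and normalization of Proposition~\ref{prop:compact}. As $\lambda_n\le C$, we may assume that $\bar G_n\wto\bar G$ in $L^2(\Omega)$. Let $\chi_n$ be the indicator function of $\{|\bar G_n|\le h^{-1}\}$. Then $\chi_n\to1$ in measure, so $\chi_n\bar G_n\wto\bar G$. By frame indifference and \eqref{eq:taylor},
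\[
\frac{\eps^3}{h^5}E_{\rm atom}(w_n)\ge\frac1{h^4}\int_\Omega\chi_nW^\theta(x_3,Z+h^2\bar G_n)\,dx\ge\frac12\int_\Omega Q^\theta(x_3,\chi_n\bar G_n)\,dx-o(1)\lambda_n^2.
\]
Weak lower semicontinuity, Proposition~\ref{prop:strain} and \eqref{eq:Emin} give
\[
\liminf_{n\to\infty}\frac{\eps^3}{h^5}E_{\rm atom}(w_n)\ge\frac12\int_\Omega Q^\theta(x_3,\bar G)\,dx\ge E^\theta_{\rm el}(u,v).
\]
Adding \eqref{eq:convf} completes the proof.
\end{proof}

\begin{remark}
The lower bound holds for every normalization for which $(u_n,v_n,R_n^*)$ converges. Indeed, along a subsequence of bounded energy we still have $\lambda_n\le C$ and $\dist(K_n,\SO(3))\le Ch$. Since $u_n$ and $v_n$ are bounded in $W^{1,2}(D)$, we have $K_ne_i=e_i+O(h)$ for $i=1,2$, and hence $K_n=\Id+O(h)$. So \eqref{eq:BI} holds and the integrals in \eqref{eq:normal} are bounded. The rest of the argument needs nothing more.
\end{remark}

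\subsection{Upper bounds}

\begin{proof}[Proof of the $\limsup$ inequality in Theorem~\ref{thm:main}]
We construct $w_n$ with $h^{-4}E_n(w_n)\to E^\theta(u,v,R^*)$ and
\begin{equation}\label{eq:strong}
\|u_n-u\|_{W^{1,2}(\omega_n)}+\|v_n-v\|_{W^{1,2}(\omega_n)}\to0.
\end{equation}
By \eqref{eq:sobolev}, $E^\theta$ is continuous in $(u,v)\in W^{1,2}\times W^{2,2}$. By density and a diagonal argument we may thus assume that $u$ and $v$ are smooth on $\R^2$. Define the smooth functions
\[
b_0=b\big(\hat G_1Z+\tfrac\theta2G_3\big)-\tfrac12|\nabla'v|^2e_3,\qquad b_1=b\big(\hat G_2Z\big).
\]
Let $w_n=R^*w$ on the lattice, where, with $s=\xi_3-\frac h2$ and all coefficients evaluated at $\xi'$,
\begin{equation}\label{eq:ansatz}
w(\xi)=(\xi',s)+(h^2u,hv)+hs\,Ae_3+h^2s\,b_0+\tfrac12hs^2\,b_1.
\end{equation}

\emph{Displacements and force.} The interpolation is linear and commutes with the reflection $s\mapsto-s$. So the terms of \eqref{eq:ansatz} that are odd in $s$ do not contribute to $u_n$ and $v_n$. The interpolations of $u$ and $v$ converge in $W^{1,\infty}$ by \eqref{eq:interpol}. The last term is $O(h^3)$, and freezing $b_1$ at the center of a cell shows that its discrete gradient has the form $(c\otimes e_3)Z+O(h^3)$. By \eqref{eq:interpol}, the in-plane derivatives of its interpolation are $O(h^3)$. Thus \eqref{eq:strong} holds, even in $W^{1,\infty}(\omega_n)$. Since also $F_n=Z+O(h)$, Lemma~\ref{lem:force} gives \eqref{eq:convf}.

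\emph{Interaction energy.} Uniformly on all cells, $\nabla^3w=O(h)$ and
\begin{align*}
\nabla w&=\Id+hA+h^2\Big(\widehat{\nabla'u}+\tfrac sh\hat G_2+\big(b_0+\tfrac shb_1\big)\otimes e_3\Big)+O(h^3),\\
\partial_{ij}w&=h\,\partial_iAe_j+O(h^2)\qquad(i<j).
\end{align*}
Expand $w(\xi+\eps z)$ about the center $\xi$ of a cell. Since $z_i^2=\frac14$ at every corner, the pure second derivatives drop out of the discrete gradient. By \eqref{eq:G3},
\[
\bar\nabla w(\xi)=\nabla w(\xi)Z+h^2\,\tfrac{\theta_n}2G_3(\xi')+O(h^3).
\]
The rotation $\exp(-hA)$ satisfies $\exp(-hA)(\Id+hA)=\Id+\frac{h^2}2A^TA+O(h^3)$. For $x$ in the rescaled cell, the value of $s/h$ at $\xi$ is $\tau(x_3)+o(1)$. Hence \eqref{eq:A} and the choice of $b_0,b_1$ give, uniformly,
\[
\exp(-hA(\xi'))\,\bar\nabla w(\xi)=Z+h^2\Big(G+\big(b(G)\otimes e_3+\skewo\widehat{\nabla'u}\big)Z\Big)(x)+o(h^2).
\]
In particular, every cell has energy $O(h^4)$. The cells that are not inner have total rescaled volume $o(1)$, and in case a) so do the top and bottom layers. These cells are therefore negligible. On all others the energy is given by $W^\theta$, so \eqref{eq:taylor} and \eqref{eq:Emin} yield
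\[
\frac{\eps^3}{h^5}E_{\rm atom}(w_n)\to\frac12\int_\Omega Q^\theta\big(x_3,G+(b(G)\otimes e_3)Z\big)\,dx=E^\theta_{\rm el}(u,v).\qedhere
\]
\end{proof}

\end{document}
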